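\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\def\me{\medskip \noindent}
\def\bi{\bigskip \noindent}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\cA{{\cal A}}
\def\cX{{\cal X}}
\def\cM{{\cal M}}
\def\cL{{\cal L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{An elementary proof of the Fleming-Viot approximation of the minimal quasi-stationary distribution for a birth and death process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Villemonais proved that the stationary empirical measure of a Fleming-Viot particle system driven by a birth and death process converges to the minimal quasi-stationary distribution, provided that the process satisfies a Lyapunov condition or comes down from infinity. We give a short and self-contained proof. We first show that the second hypothesis is a special case of the first. We then identify the limit by testing the stationarity of the system against three explicit functions and applying Jensen's inequality. The proof uses no propagation of chaos, no spectral theory and no prior result on quasi-stationary distributions.
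\end{abstract}

\section{Introduction}

Consider a birth and death process $X$ on $\N=\{0,1,2,\ldots\}$ which is absorbed at $0$ at an almost surely finite time $T_0$. A probability measure $\rho$ on $\N^*=\{1,2,\ldots\}$ is its \textit{minimal quasi-stationary distribution}, or \textit{Yaglom limit}, if
\begin{align}
\label{eq:yaglom}
\P_i(X_t=j\mid t<T_0)\xrightarrow[t\to\infty]{}\rho_j,\quad\forall i,j\in\N^*.
\end{align}
To approximate $\rho$, one runs $N$ copies of $X$ and moves each absorbed copy to the position of a surviving one. The main theorem of Villemonais~\cite{V15} states that, under either of two assumptions, this \textit{Fleming-Viot particle system} is ergodic and its stationary empirical measure converges to $\rho$ as $N\to\infty$. This holds even when $X$ has a continuum of quasi-stationary distributions.

\me
The proof in~\cite{V15} and the later one of Champagnat and Villemonais~\cite{CV21} both rest on two substantial results. One says that the particle system follows the conditioned law of $X$ over bounded time intervals. The other says that this law converges to $\rho$ from a large class of initial distributions. We need neither, because we only look at the system at equilibrium. Let $m$ be a possibly random limit point of the stationary empirical measures, let $\lambda$ be the limiting mean rate of absorption per particle, and let $\cL$ be the generator of $X$. Averaging the ratios $m_{i+1}/m_i$ produces a positive function $u$ with $\cL u\leq-\lambda u$, and the inequality is strict somewhere unless $m$ is deterministic. A logarithmic test function shows that no positive function can satisfy it strictly anywhere. This one fact makes $m$ both deterministic and minimal.

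\me
Section~\ref{sec:BD} contains two short lemmas on the process $X$. The theorem is stated in Section~\ref{sec:FV}, where we discuss the earlier arguments and give the new one. We take for granted only Prokhorov's and Skorokhod's theorems and the textbook theory of countable Markov chains~\cite{Anderson,Norris}. The existence of the limit~\eqref{eq:yaglom} is obtained along the way.

\section{Yaglom limits and Lyapunov functions for birth and death processes}
\label{sec:BD}

From $i\geq1$, the process $X$ jumps to $i+1$ at rate $b_i>0$ and to $i-1$ at rate $d_i>0$. We set $b_0=d_0=0$ and $q_i=b_i+d_i$. As in~\cite{V15}, we always assume that
\begin{align}
\label{eq:absorption}
\sum_{n\geq1}\frac{d_1\cdots d_n}{b_1\cdots b_n}=+\infty,
\end{align}
so that $X$ does not explode and is absorbed almost surely. \textit{Functions and measures on $\N^*$ are given the value $0$ at $0$.} The generator of $X$ is
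\begin{align*}
\cL f(i)=b_if(i+1)+d_if(i-1)-q_if(i),\quad i\geq1.
\end{align*}
Define the weights $\pi_i$ by $\pi_1=1$ and $d_{i+1}\pi_{i+1}=b_i\pi_i$. The classical formula for mean absorption times~\cite[Section~8.1]{Anderson} reads
\begin{align*}
S:=\sup_{i\geq1}\E_i(T_0)=\sum_{k\geq1}\frac1{d_k\pi_k}\sum_{l\geq k}\pi_l.
\end{align*}

\me
\textbf{Definition.} A function $u:\N^*\to(0,\infty)$ is a \textit{$\lambda$-supersolution} if $\cL u\leq-\lambda u$ on $\N^*$, and a \textit{$\lambda$-solution} if $\cL u=-\lambda u$ on $\N^*$.

\me
Since $u(0)=0$ and $b_i>0$, a $\lambda$-solution is determined by its value at $1$.

\me
The first lemma will let us recognize the Yaglom limit. It is a form of a classical fact about $\lambda$-positive recurrent chains (Kingman~\cite{Kingman}, Vere-Jones~\cite{VJ}).

\begin{lem}
\label{lem:yaglom}
Let $\lambda>0$ be such that every $\lambda$-supersolution is a $\lambda$-solution. Let $u$ be a $\lambda$-solution such that $\nu_i=\pi_iu(i)$ defines a probability measure with $\nu(u)<\infty$. Then~\eqref{eq:yaglom} holds with $\rho=\nu$.
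\end{lem}

\begin{rem}
Van Doorn~\cite{vD} showed that, if the largest number $\xi_1$ admitting a $\xi_1$-solution $u$ is positive, then the Yaglom limit exists and is proportional to $\pi u$. The hypotheses of Lemma~\ref{lem:yaglom} plainly force $\lambda=\xi_1$, so a reader who grants this theorem may skip the proof of the lemma.
\end{rem}

\noindent
The second lemma will reduce the two assumptions of~\cite{V15} to one. A related Lyapunov function is used in~\cite{BMR} to study how $X$ comes down from infinity.

\begin{lem}
\label{lem:lyapunov}
If $S<\infty$, then there exist $C\geq0$ and $\phi:\N^*\to(0,\infty)$, tending to infinity, such that $\cL\phi\leq-3d_1\phi+C$ on $\N^*$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:yaglom}]
Let $\hat X$ be the minimal chain on $\N^*$ with birth rates $b_iu(i+1)/u(i)$ and death rates $d_iu(i-1)/u(i)$. Its total jump rate at $i$ is $q_i-\lambda$ and its generator is $\hat\cL g=(\cL+\lambda)(ug)/u$. Comparing the densities of a path under the two dynamics gives its transition function,
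\begin{align*}
\hat P_t(i,j)=e^{\lambda t}\,\P_i(X_t=j)\,u(j)/u(i).
\end{align*}
Let $g(i)>0$ be the probability that $\hat X$ visits $1$ when started from $i$, with $g(1)=1$. Then $\hat\cL g\leq0$, so $ug$ is a $\lambda$-supersolution, and hence a $\lambda$-solution. It agrees with $u$ at $1$, so $g\equiv1$ and $\hat X$ is recurrent. The measure $\pi u^2=\nu u$ is finite and reversible for $\hat X$. Thus $\hat X$ is positive recurrent, and $\hat P_t(j,i)$ has a positive limit as $t\to\infty$ which does not depend on $j$. Reversibility also gives $e^{\lambda t}\nu_i\,\P_i(X_t=j)=\nu_j\hat P_t(j,i)$. By dominated convergence,
\[
\P_i(X_t=j\mid t<T_0)=\frac{\nu_j\hat P_t(j,i)}{\sum_{k\geq1}\nu_k\hat P_t(k,i)}\xrightarrow[t\to\infty]{}\nu_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lyapunov}]
Set
\begin{align*}
s(i)=\sum_{k=1}^i\frac1{d_k\pi_k},\qquad
r_k=\sum_{l\geq k}\pi_ls(l),\qquad
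\phi(i)=\sum_{k=1}^i\frac{1+4d_1r_k}{d_k\pi_k}.
\end{align*}
Condition~\eqref{eq:absorption} says that $s(i)\to\infty$. Exchanging sums gives $r_1=S<\infty$, so $r_k\to0$, and therefore $\phi(i)/s(i)\to1$. Since $b_i\pi_i=d_{i+1}\pi_{i+1}$, we have $\pi_i\cL\phi(i)=4d_1(r_{i+1}-r_i)$, that is, $\cL\phi=-4d_1s$. Hence $\cL\phi\leq-3d_1\phi$ outside a finite set.
\end{proof}

\section{Particle approximation of the minimal quasi-stationary distribution}
\label{sec:FV}

The Fleming-Viot system with $N\geq2$ particles is the Markov chain $(X^1,\ldots,X^N)$ on $(\N^*)^N$ defined by two rules:
\begin{itemize}
\item[-] the particles jump independently, with the rates of $X$;
\item[-] a particle that would jump to $0$ goes instead to the position of one of the other $N-1$ particles, chosen uniformly (a \textit{rebirth}).
\end{itemize}
This chain is irreducible. It does not explode, since $X$ does not and rebirths occur at rate at most $Nd_1$. Its empirical measure $\mu^N_t=\frac1N\sum_{k=1}^N\delta_{X^k_t}$ belongs to the space $\cM_1(\N^*)$ of probability measures on $\N^*$, in which pointwise, weak and total variation convergence coincide.

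\me
The system goes back to Burdzy, Ho{\l}yst, Ingerman and March~\cite{BHIM,BHM}, and to Ferrari and Mari\'c~\cite{FM} for countable state spaces. Selection of the minimal quasi-stationary distribution was proved for subcritical Galton-Watson processes in~\cite{AFGJ}, for birth and death processes in~\cite{V15}, for processes with soft killing under a Lyapunov condition in~\cite{CV21}, and for Brownian motion with constant negative drift by Tough~\cite{Tough}. The assumptions and the theorem of~\cite{V15} are the following.

\begin{description}
\item[Assumption H1.] For some $\lambda_1>d_1$, some $C\geq0$ and some $\phi:\N^*\to(0,\infty)$ tending to infinity, $\cL\phi\leq-\lambda_1\phi+C$ on $\N^*$.
\item[Assumption H2.] $S<\infty$. (By~\cite{vD}, this is the case in which $X$ has exactly one quasi-stationary distribution.)
\end{description}

\begin{thm}[Villemonais~\cite{V15}]
\label{thm:main}
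Suppose that H1 holds and $N>\frac{\lambda_1}{\lambda_1-d_1}$, or that H2 holds and $N\geq2$. Then there is a random probability measure $\cX^N$ on $\N^*$ such that, for every initial distribution,
\begin{align*}
\mu^N_t\xrightarrow[t\to\infty]{Law}\cX^N.
\end{align*}
Under H1, it satisfies
\begin{align}
\label{eq:moment}
\E\left(\cX^N(\phi)\right)\leq\frac{C}{\lambda_1-d_1N/(N-1)}.
\end{align}
Under either assumption, $X$ has a minimal quasi-stationary distribution $\rho$, and
\begin{align*}
\cX^N\xrightarrow[N\to\infty]{Law}\rho.
\end{align*}
\end{thm}

\begin{rem}$\ $
\begin{enumerate}
\item The earlier proofs of the last assertion use the propagation of chaos estimate of~\cite{V14}. In~\cite{V15}, it is combined under H1 with two theorems proved there by spectral methods, on $\xi_1$-positive recurrence and on the domain of attraction of $\rho$, and under H2 with the uniform convergence theorem of~\cite{MSV}. In~\cite{CV21}, it is combined with the general criteria of~\cite{CV23}. That approach also gives a rate of convergence in $N$, which ours does not.
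\item Step~1 below is the drift computation of~\cite{V15}. The idea of obtaining minimality from a lower bound on the stationary rebirth rate is Tough's~\cite{Tough}. He derives such a bound from a semigroup identity, and concludes with the hydrodynamic limit and a description of the domain of attraction. Inequality~\eqref{eq:rate} is a bound of this kind with a remainder term, and the remainder is what lets us avoid those two inputs. The use of ratios $\cL u/u$ together with convexity is in the spirit of Donsker and Varadhan~\cite{DV}.
\end{enumerate}
\end{rem}

\noindent
We treat Assumption~H1 in Subsection~\ref{sec:H1} and deduce the other case in Subsection~\ref{sec:H2}.

\subsection{Proof under Assumption H1: three test functions}
\label{sec:H1}

Our only tool is the standard Foster--Lyapunov comparison (see~\cite{MT,GZ}), whose proof we recall.

\begin{lem}
\label{lem:foster}
Let $Y$ be an irreducible non-explosive Markov chain on a countable set, with generator $\cA$ and finitely many possible jumps from each state. Suppose that $\cA V\leq g-G$, where $V\geq0$, $G\geq0$ and $g$ is bounded.
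\begin{enumerate}
\item[(i)] If all the sets $\{G\leq k\}$ are finite, then $Y$ is positive recurrent.
\item[(ii)] If $Y$ is positive recurrent with stationary law $\Pi$, then $\Pi(G)\leq\Pi(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Dynkin's formula up to the exit time of a finite set, use $V\geq0$, and let the set increase to the whole space. This gives
\begin{align*}
\frac1t\int_0^t\E_y\,G(Y_s)\,ds\leq\frac{V(y)}t+\frac1t\int_0^t\E_y\,g(Y_s)\,ds.
\end{align*}
If $Y$ is not positive recurrent, its transition probabilities tend to $0$. Under the hypothesis of (i), the left side then tends to infinity with $t$, which is impossible. For (ii), replace $G$ by $G\wedge k$ on the left, and let $t\to\infty$ and then $k\to\infty$.
\end{proof}

Let $\cL^N$ be the generator of the particle system. We regard as functions of the configuration its empirical measure $\mu$, the number $n_i=N\mu_i$ of particles at $i$, and
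\begin{align*}
\kappa=\frac{d_1n_1}{N-1}\leq\frac{d_1N}{N-1}.
\end{align*}
Rebirths occur at total rate $d_1n_1$. Compared with a jump to $0$, a rebirth increases $\mu(f)$ by $(\mu(f)-f(1)/N)/(N-1)$ on average. Hence, for all $f\geq0$,
\begin{align}
\label{eq:drift}
\cL^N[\mu(f)]=\mu(\cL f)+\kappa\left(\mu(f)-\frac{f(1)}N\right)\leq\mu(\cL f)+\kappa\,\mu(f).
\end{align}

\bi\textit{Step 1. Ergodicity and tightness}\\
By~\eqref{eq:drift} and H1, the function $V=\mu(\phi)$ satisfies
\begin{align*}
\cL^NV\leq C-\left(\lambda_1-\frac{d_1N}{N-1}\right)V.
\end{align*}
The bracket is positive for $N>\lambda_1/(\lambda_1-d_1)$, and $V$ has finite sublevel sets. By Lemma~\ref{lem:foster}, the system is positive recurrent, so it converges in law to its stationary distribution, and the stationary empirical measure $\cX^N$ satisfies~\eqref{eq:moment}.

In particular, $M:=\sup_N\E(\cX^N(\phi))$ is finite. The sets $\{\nu:\nu(\phi)\leq k\}$ are compact in $\cM_1(\N^*)$, so the sequence $(\cX^N)$ is tight. From now on, $N\to\infty$ along any subsequence for which $\cX^N$ converges in law, to a random probability measure $m$. It suffices to prove that $m$ is deterministic and is the Yaglom limit. By Skorokhod's theorem, we may assume that $\cX^N\to m$ almost surely. Fatou's lemma gives $\E(m(\phi))\leq M$, and the stationary mean $\bar\kappa_N$ of $\kappa$ converges to
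\begin{align*}
\lambda:=d_1\,\E(m_1)\in[0,d_1].
\end{align*}

\bi\textit{Step 2. An inequality at each site}\\
Fix $i\geq1$. The number $n_i$ changes by steps of size one. If $i\geq2$, it increases at rate $b_{i-1}n_{i-1}+d_{i+1}n_{i+1}+\kappa n_i$ and decreases at rate $q_in_i$. If $i=1$, these rates are $d_2n_2$ and $q_1n_1-\kappa(n_1-1)$. The function
\begin{align*}
V=\sum_{n_i<k\leq N}\frac1k
\end{align*}
loses $1/(n_i+1)$ when $n_i$ increases and gains $1/n_i$ when $n_i$ decreases. In both cases, therefore,
\begin{align*}
\cL^NV\leq q_i-G,\quad\text{where}\quad
G=\frac{b_{i-1}n_{i-1}+d_{i+1}n_{i+1}+\kappa\,(n_i-1)_+}{n_i+1}.
\end{align*}
Let $G_N$ be the value of $G$ at $\mu=\cX^N$. Lemma~\ref{lem:foster} and Fatou's lemma give $\E(\liminf_NG_N)\leq q_i$.

On the event $\{m_i=0<m_{i-1}+m_{i+1}\}$ we have $G_N\to\infty$, so this event has probability zero. Since this holds for every $i$ and $m$ has mass one, almost surely $m_i>0$ for all $i\geq1$. In particular $\lambda>0$, and $G_N$ converges almost surely to $(b_{i-1}m_{i-1}+d_{i+1}m_{i+1})/m_i+d_1m_1$. In terms of $U_i=m_i/\pi_i$ and $U_0=0$, we have obtained
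\begin{align}
\label{eq:site}
b_i\,\E\left(\frac{U_{i+1}}{U_i}\right)+d_i\,\E\left(\frac{U_{i-1}}{U_i}\right)-q_i\leq-\lambda,\quad\forall i\geq1.
\end{align}

\bi\textit{Step 3. Every $\lambda$-supersolution is a $\lambda$-solution, bounded by a multiple of $\phi$}\\
Let $u$ be a $\lambda$-supersolution. Since $\lambda<\lambda_1$ and $\phi\to\infty$, we have $\cL\phi\leq-\lambda\phi$ outside a finite set $K\subset\N^*$, which we choose to contain $1$. Take $c\geq\max_K(u/\phi)$ and set
\begin{align*}
f=u\wedge c\phi,\qquad w=-\cL f-\lambda f.
\end{align*}
If $f(i)=u(i)$, then $\cL f(i)\leq\cL u(i)\leq-\lambda f(i)$. Otherwise $i\notin K$ and $f(i)=c\phi(i)$, so that $\cL f(i)\leq c\,\cL\phi(i)\leq-\lambda f(i)$. Thus $w\geq0$.

For $\varepsilon>0$, let $V=\log(1+\mu(f)/\varepsilon)$. By concavity of the logarithm and~\eqref{eq:drift},
\begin{align*}
\cL^NV\leq\frac{\cL^N[\mu(f)]}{\varepsilon+\mu(f)}\leq\kappa-\frac{\lambda\mu(f)+\mu(w)}{\varepsilon+\mu(f)}.
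\end{align*}
Apply Lemma~\ref{lem:foster} with $g=\kappa$ and let $\varepsilon\downarrow0$. Monotone convergence gives
\begin{align}
\label{eq:rate}
\lambda+\E\left(\frac{\cX^N(w)}{\cX^N(f)}\right)\leq\bar\kappa_N.
\end{align}
Since $\E(\cX^N(f))\leq cM$, the Cauchy--Schwarz inequality yields
\begin{align*}
\left(\E\sqrt{\cX^N(w)}\right)^2\leq cM\,(\bar\kappa_N-\lambda)\xrightarrow[N\to\infty]{}0.
\end{align*}
By Fatou's lemma, $m(w)=0$ almost surely. As $m$ charges every site, $w=0$.

So $f$ is the $\lambda$-solution with value $u(1)$ at $1$, and does not depend on $c$. Letting $c\to\infty$ shows that $f=u$. Hence $u$ is a $\lambda$-solution, and $u\leq c\phi$ for every $c$ as above.

\bi\textit{Step 4. Identification of the limit}\\
The ratios $R_i=U_{i+1}/U_i$, $i\geq1$, are positive, and integrable by~\eqref{eq:site}. Define a deterministic function $u$ by $u(1)=1$ and $u(i+1)=u(i)\,\E(R_i)$. Jensen's inequality gives
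\begin{align}
\label{eq:jensen}
\frac{u(i-1)}{u(i)}=\frac1{\E(R_{i-1})}\leq\E\left(\frac1{R_{i-1}}\right)=\E\left(\frac{U_{i-1}}{U_i}\right),\quad\forall i\geq2,
\end{align}
with equality only if $R_{i-1}$ is almost surely constant. By~\eqref{eq:site} and~\eqref{eq:jensen}, $u$ is a $\lambda$-supersolution. By Step~3 it is a $\lambda$-solution, which forces equality in~\eqref{eq:jensen} for all $i\geq2$. All the ratios $R_i$ are thus constant, and $m$ is almost surely proportional to $\pi u$. Having mass one, $m$ is deterministic.

Rescale $u$ so that $m=\pi u$. Step~3 gives $u\leq c\phi$ for some $c$, so $m(u)\leq cM<\infty$. All the hypotheses of Lemma~\ref{lem:yaglom} now hold, and $m$ is the minimal quasi-stationary distribution of $X$. This proves Theorem~\ref{thm:main} under H1.\qed

\subsection{Proof under Assumption H2: reduction to the Lyapunov case}
\label{sec:H2}

By Lemma~\ref{lem:lyapunov}, Assumption~H1 holds with $\lambda_1=3d_1$. Since $\lambda_1/(\lambda_1-d_1)=3/2$, the previous subsection applies to every $N\geq2$.\qed

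\end{document}
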